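\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The Soliton as the Densest Halo of Stueckelberg and Other Ultralight Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sizes and densities of Stueckelberg dark matter halos have been estimated by assuming a pure condensate in its ground state. In this note that assumption is removed. We prove that every solution of the Schr\"odinger-Poisson equations with spherical density is, on time average and on each mass shell, at most as dense as the soliton of the same mass. The polarization, condensate fraction and dynamical state are arbitrary. The bound is optimal, and among static halos only the soliton attains it. With no symmetry at all, the bound on the half radius survives with $3.83$ in place of $3.925$. The parameter space is worked out, and baryons and repulsive self interactions are included.
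\end{abstract}

Fuzzy dark matter consists of bosons so light that their de Broglie wavelength is comparable to the size of a dwarf galaxy \cite{hu,hui}. Govindarajan and Kalyanapuram \cite{GK} proposed the Stueckelberg mode of a massive photon for this role. They argued that it condenses, and obtained a parameter space of halos from the half radius and central density of the ground state, or soliton, of mass $M$,
\begin{equation}\label{sol}
r_{\frac12}=3.925\,\frac{\hbar^2}{GMm^2},\qquad
\rho_c=0.0044\left(\frac{Gm^2}{\hbar^2}\right)^3M^4 .
\end{equation}

A halo need not be in its ground state. Hui, Ostriker, Tremaine and Witten \cite{hui}, from whom (\ref{sol}) is taken, state these relations as a minimum size and a maximum density for spherical, time independent systems. Their support for this is a numerical table of the lowest eigenstates of one scalar wave function. Many other equilibria are known, including thermal states \cite{aki}, superpositions of many eigenmodes \cite{yavetz}, multi-frequency vector states \cite{proca} and $\ell$-boson stars \cite{ell}. The soliton has the least energy \cite{lieb}, but this does not order the mass profiles, since a hot component could press on the core. We know of no proof of the two inequalities, even for static halos.

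In this note we prove them as special cases of a comparison that holds on every mass shell, for all of these states, and far from equilibrium. We then obtain bounds that need no symmetry. The only numerical input is a few published constants of the soliton.

\section{Stueckelberg Theory and the Densest Halo}

In unitary gauge the Stueckelberg scalar is the longitudinal polarization of a vector field of mass $m$. As in \cite{GK}, we assume that this field feels only gravity. Its nonrelativistic limit is a Schr\"odinger-Poisson system with three components \cite{adshead}. In units $\hbar=m=G=1$,
\begin{equation}\label{sp}
i\partial_t\Psi=-\tfrac12\Delta\Psi-U\Psi,\qquad
U=\frac1{|x|}*\rho,\qquad \rho=|\Psi|^2,\qquad M=\int\rho\,d^3x>0 .
\end{equation}
We let $\Psi$ take values in any separable complex Hilbert space $\mathcal H$. A pure vector condensate has $\mathcal H=\mathbb C^3$. A mean field state with density matrix $\sum_j|\psi_j\rangle\langle\psi_j|$ is described by $\Psi=(\psi_1,\psi_2,\dots)$. Every temperature and condensate fraction is thereby included.

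By a solution we mean $\Psi\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$. All $H^2$ data generate one \cite{illner}. The Coulomb uncertainty principle and Hardy's inequality give
\begin{equation}\label{hardy}
U(y)\le M^{1/2}\|\nabla\Psi\|_2,\qquad
\int\frac{\rho(x)}{|x-y|^2}\,d^3x\le4\|\nabla\Psi\|_2^2 .
\end{equation}
The energy $\frac12\|\nabla\Psi\|_2^2-W$, where $W=\frac12\int\rho U$, is conserved. By the first inequality, $k=\sup_t\|\nabla\Psi\|_2$ is therefore finite. We write
\[
\av{X}_T=\frac1T\int_0^TX\,dt,\qquad \av X=\limsup_{T\to\infty}\av X_T .
\]

Lieb \cite{lieb} showed that the energy of a scalar at mass $M$ has a minimizer $Q$, unique up to phase and translation. It is positive, radial, decreasing and smooth, and it decays exponentially. This is the soliton, and its quantities will carry the subscript $0$. The soliton of mass $\theta M$ is $\theta^2Q(\theta x)$.

Suppose that $\rho$ is spherical at all times. The field $\Psi$ itself need not be. This is the case whenever the initial density matrix is rotation invariant. Let $S(r,t)$ be the mass within radius $r$, and label the shells by the mass $s$ that they enclose,
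\[
R(s,t)=\min\{r:S(r,t)\ge s\},\qquad 0<s<M .
\]

\medskip\noindent\textbf{Result A.} \emph{For every solution with spherical density and every $0<s<M$,}
\begin{equation}\label{main}
\av{R(s,t)^{-3}}\le R_0(s)^{-3},\qquad
\av{\rho(R(s,t),t)}\le\rho_0(R_0(s)),
\end{equation}
\emph{and $\av{\rho(0,t)}\le\rho_0(0)$. If $\rho$ is static and $R(s)=R_0(s)$ for a single $s$, then $\Psi$ is $Q$ times a vector of $\mathcal H$ independent of $x$.}
\medskip

For a static halo this says that $S(r)\le S_0(r)$ at every radius. The shell $s=M/2$ and the center give the two inequalities of \cite{hui}. In general the time average is necessary, because the initial data can be as concentrated as we please.

\subsection{Weight of a Mass Shell}

Let $f(r,t)=4\pi r^2\rho$ be the mass per unit radius. We work with its value on a shell and with the weight of the matter above that shell,
\begin{equation}
p(s,t)=f(R(s,t),t),\qquad F(s,t)=\int_s^M\frac{\sigma\,d\sigma}{R(\sigma,t)^2}.
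\end{equation}
The map $R$ carries the measure $ds$ to $f\,dr$. Hence $p>0$ almost everywhere, and by (\ref{hardy}),
\begin{equation}\label{basic}
R(s,t)\ge\int_0^s\frac{d\sigma}{p(\sigma,t)},\qquad 0\le F\le4Mk^2 .
\end{equation}
The first relation is an equality if the density has no gaps.

For the soliton, $u=\sqrt{f_0}$ obeys $u''=-2(U+E)u$ with a constant $E$. It follows that $(u'^2-uu'')'=-2u^2S_0/r^2$, and integration from infinity gives $\frac12(u'^2-uu'')=F_0$. Since $d/ds=f_0^{-1}d/dr$, the left side equals $-\frac14p_0^2\,d^2p_0/ds^2$. Thus
\begin{equation}\label{soleq}
-\frac{d^2p_0}{ds^2}=\frac{4F_0}{p_0^2},
\end{equation}
which says that quantum pressure carries the whole weight. For a general solution, fix $T>0$ and define
\[
P(s)=\av{p^3}_T^{1/3},\qquad \bar F(s)=\av F_T,\qquad \epsilon=\frac{2kM^{1/2}}{T}.
\]
We claim that $P$ is continuous on $[0,M]$, vanishes at both ends, and satisfies
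\begin{equation}\label{key}
-\frac{d^2P}{ds^2}\le\frac{4(\bar F+\epsilon)}{P^2}
\end{equation}
in the sense of distributions on the open set where $P>0$.

To prove this, regard $v(r,t)=r\Psi(r\,\cdot\,,t)$ as an element of $L^2(S^2;\mathcal H)$, with inner product $(\cdot,\cdot)$. Then $f=\|v\|^2$ and $\int\|v_r\|^2dr\le k^2$, and the radial mass flux is $j=\mathrm{Im}(v,v_r)$. With $L$ the orbital angular momentum, (\ref{sp}) reads
\[
iv_t=-\tfrac12v_{rr}+\frac{L^2v}{2r^2}-Uv,\qquad U_r=-\frac S{r^2}.
\]
This gives the conservation laws, the second in the sense of distributions,
\begin{equation}\label{cons}
S_t=-j,\qquad
j_t+\partial_r\left(\|v_r\|^2-\tfrac14f_{rr}\right)=\frac{\|Lv\|^2}{r^3}-\frac{fS}{r^2}.
\end{equation}

We test the second law with a weight that moves with the matter. Take a smooth $\chi\ge0$ of compact support in $(0,M)$, and put
\[
A(s)=\int_0^s\chi,\qquad a(r,t)=A(S(r,t)),\qquad J(t)=\int_0^\infty aj\,dr .
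\]
Locally uniformly in time, $a$ vanishes near $r=0$ and is constant for large $r$. Its derivatives
\[
a_t=-\chi(S)j,\qquad a_r=\chi(S)f,\qquad a_{rr}=\chi'(S)f^2+\chi(S)f_r
\]
are continuous. Integrating by parts, we find
\begin{align}
\frac{dJ}{dt}={}&\int\chi(S)\left(f\|v_r\|^2-j^2\right)dr
+\frac14\int\left(\chi'(S)f^2+\chi(S)f_r\right)f_r\,dr\nonumber\\
&+\int\frac{a\|Lv\|^2}{r^3}\,dr-\int_0^M\chi F\,ds. \label{dJ}
\end{align}
In the last term we used $\int A(s)\,sR^{-2}ds=\int\chi F\,ds$. The angular term is nonnegative, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
f\|v_r\|^2\ge|(v,v_r)|^2=\tfrac14f_r^2+j^2 .
\end{equation}
The flux $j$ therefore drops out, leaving
\begin{equation}\label{dJ2}
\frac{dJ}{dt}\ge\int\left(\tfrac12\chi(S)f_r^2+\tfrac14\chi'(S)f^2f_r\right)dr-\int_0^M\chi F\,ds .
\end{equation}

We now pass to the variable $s$, allowing for nodes and gaps in the density. The function $u=\|v\|$ lies in $H^1_0(0,\infty)$, with $\int u_r^2dr\le k^2$ and $u^2\le2kM^{1/2}$. For $h=p^{3/2}$ we have
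\[
h(s,t)=\int_0^{R(s,t)}3u_r\,f\,dr=\int_0^s3u_r(R(\sigma,t),t)\,d\sigma .
\]
So $h_s=3u_r$, and $h$ is bounded in $H^1_0(0,M)$ uniformly in $t$. Then (\ref{dJ2}) becomes
\[
\frac{dJ}{dt}\ge\int_0^M\left(\tfrac29\chi h_s^2+\tfrac1{12}\chi'\,(h^2)_s-\chi F\right)ds .
\]
The function $g=P^3=\av{h^2}_T$ is also in $H^1_0(0,M)$, which gives the continuity and boundary values of $P$. Since $|J|\le kM^{1/2}\int\chi\,ds$, averaging over time yields
\begin{equation}\label{weak}
\int_0^M\left(\tfrac29\chi\av{h_s^2}_T+\tfrac1{12}\chi'g'\right)ds\le\int_0^M\chi\,(\bar F+\epsilon)\,ds .
\end{equation}
By approximation this holds for all nonnegative $\chi\in H^1$ of compact support.

Choose $\chi=\eta/P^2$, with $\eta\ge0$ smooth and compactly supported where $P>0$. By Cauchy-Schwarz in time, $g'^2\le4g\av{h_s^2}_T$. The integrand on the left of (\ref{weak}) is thus at least
\[
\frac{\chi g'^2}{18g}+\frac{\chi'g'}{12}
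=\frac{\eta P'^2}{2P}+\left(\frac{\eta'P'}4-\frac{\eta P'^2}{2P}\right)=\frac{\eta'P'}4 .
\]
This proves (\ref{key}).

\subsection{Comparison with the Soliton}

Let a star denote the soliton of any mass $M_*>M$. It obeys (\ref{soleq}) on $(0,M_*)$, and on $[0,M]$ its weight is at least $c=F_*(M)>0$. By (\ref{basic}), the number
\[
\Lambda=\sup_{0<s<M}\frac{\bar F(s)+\epsilon}{F_*(s)}
\]
is finite. We shall use (\ref{key}) to bound $\Lambda$ in terms of itself.

The function $\varphi=\Lambda^{1/3}p_*$ satisfies $-\varphi''=4\Lambda F_*/\varphi^2$. Suppose that $P>\varphi$ somewhere, and take a maximal open interval on which this holds. There (\ref{key}) gives
\[
(P-\varphi)''\ge4\Lambda F_*\left(\varphi^{-2}-P^{-2}\right)\ge0 .
\]
Since $P(0)=P(M)=0$, the difference $P-\varphi$ vanishes at both ends of the interval. A convex function with this property is nowhere positive, which is a contradiction. Hence
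\begin{equation}\label{pb}
\av{p^3}_T\le\Lambda\,p_*^3\qquad\text{on }[0,M].
\end{equation}

Next, H\"older's inequality and (\ref{basic}) give, at each time,
\[
R_*(s)=\int_0^s\left(\frac1p\right)^{3/4}\left(\frac{p^3}{p_*^4}\right)^{1/4}d\sigma
\le R(s,t)^{3/4}\left(\int_0^s\frac{p^3}{p_*^4}\,d\sigma\right)^{1/4}.
\]
That is, $R^{-3}\le R_*^{-4}\int_0^sp^3p_*^{-4}d\sigma$. The right side is linear in $p^3$, so we may average it and use (\ref{pb}):
\begin{equation}\label{Rb}
\av{R(s,t)^{-3}}_T\le\Lambda\,R_*(s)^{-3}.
\end{equation}
It follows that $\av{R^{-2}}_T\le\Lambda^{2/3}R_*^{-2}$, and so $\bar F\le\Lambda^{2/3}F_*$. The definition of $\Lambda$ now gives $\Lambda\le\Lambda^{2/3}+\epsilon/c$. As $\Lambda^{2/3}\le(1+2\Lambda)/3$, we arrive at
\begin{equation}\label{Lb}
\Lambda\le1+\frac{6kM^{1/2}}{F_*(M)\,T}.
\end{equation}

The density on a shell is $p/4\pi R^2$. One more use of H\"older's inequality gives
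\begin{equation}\label{rhob}
\av{\rho(R(s,t),t)}_T\le\frac{\av{p^3}_T^{1/3}\av{R^{-3}}_T^{2/3}}{4\pi}\le\Lambda\,\rho_*(R_*(s)).
\end{equation}
Because $\rho$ is continuous, Fatou's lemma as $s\to0$ yields $\av{\rho(0,t)}_T\le\Lambda\rho_*(0)$. Equations (\ref{Rb})--(\ref{rhob}) are explicit bounds for any finite time. Letting $T\to\infty$ and then $M_*\to M$ proves the inequalities of Result A.

It remains to treat equality. If $\rho$ is static then $j=0$ and $J=0$, so (\ref{key}) holds with $\epsilon=0$ and $P=p$. We have just shown that $p\le p_0$ and $R\ge R_0$. If $R(s_1)=R_0(s_1)$, then (\ref{basic}) forces $p=p_0$ on $(0,s_1)$. By (\ref{soleq}) and (\ref{key}), $F\ge F_0$ on that interval. On the other hand,
\[
F_0(s)-F(s)=\int_s^M\sigma\left(R_0^{-2}-R^{-2}\right)d\sigma
\]
has a nonnegative integrand. Therefore $R=R_0$ throughout, and $\rho=\rho_0$.

By (\ref{soleq}), both sides of (\ref{dJ2}) now vanish for every $\chi$. The terms discarded from (\ref{dJ}) must then vanish as well. So $Lv=0$, and equality in (\ref{cs}) gives $v_r=(u_r/u)v$. Hence $\Psi/Q$ is independent of $x$, and Result A is proved.

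This has a consequence for the Stueckelberg mode. A purely longitudinal field is curl free, whereas $Q$ times a nonzero constant vector is not. A static spherical halo of longitudinal quanta is thus \emph{strictly} larger than the soliton on every shell, and the radius in (\ref{sol}) is a floor that it never reaches.

\subsection{Halos without Symmetry}

Spherical symmetry was needed above to write the force as $S/r^2$. Most of the bound on the size survives without it. We use Lieb's minimum principle in the form
\begin{equation}\label{pekar}
2W[\Psi]\le\|\nabla\Psi\|_2^2+wM^3,\qquad w=0.10851\ldots,
\end{equation}
where $w$ is the Pekar constant \cite{miyake}. It holds for every $\mathcal H$-valued field of mass at most $M$, because $|\nabla|\Psi||\le|\nabla\Psi|$. Choose any point as origin, and let $r_{\frac12}(t)$ be the least radius about it that encloses the mass $M/2$.

\medskip\noindent\textbf{Result B.} \emph{Every solution of (\ref{sp}) satisfies}
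\begin{equation}\label{B1}
\av{r_{\frac12}^{-2}}\le\left(\frac M{3.83}\right)^2,\qquad
\av{\rho(0,t)}\le\frac{wM^4}{4\pi}<0.0087\,M^4,
\end{equation}
\emph{and also}
\begin{equation}\label{B2}
\av{\rho(0,t)}\le\frac1{8\pi^2}\av{\int\frac{(\partial_rU)^2}{|x|}\,d^3x}.
\end{equation}
\emph{The soliton gives equality in (\ref{B2}).}
\medskip

The halo is not assumed to be bound or virialized. We start from the virial identity for a smooth weight $b(x)$ with bounded derivatives,
\begin{align}
\frac d{dt}\int\nabla b\cdot\mathrm{Im}(\Psi,\nabla\Psi)
={}&\int\sum_{i,l}\partial_i\partial_lb\;\mathrm{Re}(\partial_i\Psi,\partial_l\Psi)\nonumber\\
&-\frac14\int\rho\,\Delta^2b+\int\rho\,\nabla b\cdot\nabla U. \label{vir}
\end{align}
Below, $C$ denotes constants that depend only on $M$, $k$ and fixed cutoff functions, and $B_\ell$ is the ball of radius $\ell$.

Take $\nabla b=\ell\,\alpha(|x|/\ell)\,\hat x$, where $\alpha$ is smooth and nondecreasing, $\alpha(y)=y$ for $y\le1$, and $\alpha$ is constant for $y\ge2$. Then $b$ is convex, its Hessian is the identity on $B_\ell$, and $|\Delta^2b|\le C/\ell^2$. The last term of (\ref{vir}) equals
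\[
-\frac12\iint\rho(x)\rho(y)\,\frac{(\nabla b(x)-\nabla b(y))\cdot(x-y)}{|x-y|^3}\,d^3x\,d^3y .
\]
Pairs inside $B_\ell$ contribute $-W[1_{B_\ell}\Psi]$. For $|x|>\ell$ we have
\[
|\nabla b(x)-\nabla b(y)|\le C\ell\,|x-y|/|x| .
\]
This follows from $|\nabla b|\le C\ell$ when $|x-y|\ge|x|/2$, and otherwise from the bound $C\ell/|z|$ on the Hessian at $z$. Averaging (\ref{vir}) and using the bound on $U$ in (\ref{hardy}), we obtain
\begin{equation}\label{loc}
\av{\int_{B_\ell}|\nabla\Psi|^2}_T\le\av{W[1_{B_\ell}\Psi]}_T
+C\av{\int_{|x|>\ell}\frac{\ell\rho}{|x|}}_T+\frac C{\ell^2}+\frac{C\ell}T .
\end{equation}

We apply this at the radii $\ell_n=2^nN$ for $n=1,\dots,N$. Let $\Psi_n=\zeta(x/\ell_n)\Psi$, where $0\le\zeta\le1$ is smooth, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Put
\[
X=\frac1N\sum_{n=1}^N\av{\|\nabla\Psi_n\|_2^2}_T .
\]
We have $\|\nabla\Psi_n\|_2^2\le\int_{B_{\ell_{n+1}}}|\nabla\Psi|^2+C/N$, and shifting the index $n$ in the sum costs at most $k^2/N$. Also, $\sum_{\ell_n<|x|}\ell_n/|x|\le2$ for every $x$, and $W[1_{B_{\ell_n}}\Psi]\le W[\Psi_n]$. Averaging (\ref{loc}) over $n$ and using (\ref{pekar}) therefore gives
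\[
X\le\tfrac12\left(X+wM^3\right)+\frac CN+\frac{C\ell_N}T ,
\]
so that
\begin{equation}\label{Xb}
\limsup_{N\to\infty}\,\limsup_{T\to\infty}X\le wM^3 .
\end{equation}

To turn this into a radius, take $\pi/2<q<\pi$ and $\kappa=-q\cot q$. The function $\sin(q|x|/r)/|x|$ on $B_r$ matches to a multiple of $e^{-\kappa|x|/r}/|x|$ outside. It is positive, so it is the ground state of a square well. Consequently
\[
r^2\|\nabla\Psi_n\|_2^2\ge(q^2+\kappa^2)\int_{B_r}|\Psi_n|^2-\kappa^2M .
\]
For $q=1.94$ one has $\kappa<0.7507$ and $(q^2-\kappa^2)/2>1.6$. If $r_{\frac12}\le N$ we set $r=r_{\frac12}$, and the integral equals $M/2$. In all cases, then,
\[
r_{\frac12}^{-2}\le\frac{\|\nabla\Psi_n\|_2^2}{1.6\,M}+\frac1{N^2}.
\]
The first bound in (\ref{B1}) follows from (\ref{Xb}), since $1.6/w>14.73>3.83^2$.

For the density we use the Morawetz weight \cite{lin}, $b=(|x|^2+\delta^2)^{1/2}$. It is convex, and $-\Delta^2b$ is positive and tends to $8\pi\delta^3(x)$ as $\delta\to0$. Identity (\ref{vir}) gives
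\begin{equation}\label{mor}
2\pi\av{\rho(0,t)}_T\le\av I_T+\epsilon,\qquad
I=-\int\rho\,\partial_rU=\frac1{4\pi}\int\frac{(\partial_rU)^2}{|x|},
\end{equation}
where the second form of $I$ comes from $\Delta U=-4\pi\rho$ and an integration by parts. This is (\ref{B2}). For the soliton, $I=F_0(0)=\frac12u'(0)^2=2\pi\rho_0(0)$, so equality holds.

Finally, a further integration by parts gives
\[
I\le\frac1{4\pi}\int\frac{|\nabla U|^2}{|x|}=\int\frac{\rho U}{|x|}-\frac12U(0)^2 .
\]
On $B_N$, the potential $U$ exceeds that of $\Psi_n$ by at most $M/N$. So there $U\le\beta+M/N$, where $\beta=M^{1/2}\|\nabla\Psi_n\|_2$. The region outside $B_N$ contributes at most $C/N$ to the last integral. Hence
\[
I\le\beta U(0)-\tfrac12U(0)^2+\frac CN\le\tfrac12M\|\nabla\Psi_n\|_2^2+\frac CN .
\]
Together with (\ref{Xb}) and (\ref{mor}), this completes the proof of Result B.

\section{The Parameter Space of the Halos}

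The halos of \cite{GK} are labelled by two numbers. One of them, $x$, fixes the particle mass $m=10^{-17-x}$ eV, and the other fixes a critical temperature. Our bounds do not involve the second, since they hold for every state. Restoring units,
\[
\frac{\hbar^2}{Gm^2}=8.55\times10^{2x}\;M_\odot\,\mathrm{pc}.
\]
Using the soliton constants in (\ref{sol}), Result A confines every spherical halo to the region
\begin{align}
\log\frac{r_{\frac12}}{1\,\mathrm{pc}}+\log\frac M{M_\odot}&\ge1.52+2x,\\
\log\frac{\rho_c}{M_\odot\,\mathrm{pc}^{-3}}&\le-5.15-6x+4\log\frac M{M_\odot}.
\end{align}
For an evolving halo, $r_{\frac12}$ stands for $\langle r_{\frac12}^{-3}\rangle^{-1/3}$ and $\rho_c$ for the time average. The soliton lies on both boundaries, so the constants cannot be improved beyond rounding. Without symmetry, Result B gives the constants $1.51$ and $-4.85$, with $r_{\frac12}$ read as $\langle r_{\frac12}^{-2}\rangle^{-1/2}$. For example, at $m=10^{-21}$ eV a half radius of $0.25$ kpc requires $M\ge1.3\times10^7M_\odot$, whatever the shape or temperature of the halo.

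The total mass is hard to measure, and (\ref{B2}) avoids it. For a static spherical halo, $|\nabla U|=v_c^2/r$ with $v_c$ the circular speed. By Newton's theorem, $\int|\nabla U|^2/|x-y|\,d^3x$ is largest at $y=0$. Applying (\ref{B2}) about an arbitrary point therefore gives
\begin{equation}\label{rot}
\max\rho\le\frac{m^2}{2\pi G\hbar^2}\int_0^\infty v_c^4\,\frac{dr}r .
\end{equation}
A measured density and an upper envelope for the rotation curve thus bound $m$ from below.

As an illustration, suppose the curve lies below a Navarro-Frenk-White curve with peak speed $v_{\max}$. The integral is then at most
\[
\frac{\pi^2/6-3/2}{0.2162^2}\,v_{\max}^4\simeq3.10\,v_{\max}^4,
\]
where $0.2162$ is the maximum of $\ln(1+z)/z-1/(1+z)$. If the density reaches $\rho$ anywhere, it follows that
\begin{equation}
m\ge4.4\times10^{-22}\,\mathrm{eV}\left(\frac{\rho}{M_\odot\,\mathrm{pc}^{-3}}\right)^{1/2}\left(\frac{20\ \mathrm{km/s}}{v_{\max}}\right)^2 .
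\end{equation}

\section{Ultralight Dark Matter with Baryons and Self Interactions}

Self couplings were left for future work in \cite{GK}, and real halos also contain baryons. Let the potential $-U$ in (\ref{sp}) be replaced by $-U-U_b+\lambda\rho$. Here $\lambda\ge0$, and $U_b$ is the potential of a fixed spherical distribution of total mass $\mu$.

The comparison state is now the ground state around a point mass, that is, a minimizer at mass $M$ of
\[
\mathcal E[Q]=\tfrac12\|\nabla Q\|_2^2-W[Q]-\mu\int\frac{Q^2}{|x|}.
\]
It exists by the argument of \cite{lieb}. Symmetric decreasing rearrangement does not increase $\mathcal E$. A radial minimizing sequence has a subsequence converging weakly in $H^1$ and strongly in $L^d$ for $2<d<6$, so both potential terms converge. No mass is lost in the limit, because the infimum is negative and $\mathcal E[\theta Q]\le\theta^2\mathcal E[Q]$ for $\theta>1$. The minimizer is radial and positive, and it decays exponentially.

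\medskip\noindent\textbf{Result C.} \emph{For every solution of the modified equation with spherical density, the inequalities of Result A hold with the subscript $0$ referring to this state. They are attained when $\lambda=0$ and the baryons form a central point mass.}
\medskip

The proof needs only the following changes. Energy conservation still bounds $k$, since $\lambda\ge0$ and $U_b\le\mu/r$. The self interaction adds to (\ref{dJ}) the term
\[
-\lambda\int af\rho_r\,dr=\frac\lambda2\int\rho^2\,\partial_r(4\pi r^2a)\,dr\ge0,
\]
which can be discarded. The inward pull of the baryons is at most $\mu/r^2$. So (\ref{key}) holds with
\[
F(s,t)=\int_s^M\frac{(\sigma+\mu)\,d\sigma}{R(\sigma,t)^2}\le4(M+\mu)k^2 .
\]
For the starred state we take $\theta^2Q(\theta x)$ with $\theta>1$. It has mass $\theta M$ and surrounds a point mass $\theta\mu$, so it obeys (\ref{soleq}) with $\sigma+\theta\mu$ in the numerator of $F_*$. This numerator is at least $\sigma+\mu$. Hence $\bar F\le\Lambda^{2/3}F_*$ as before, and the argument ends by letting $T\to\infty$ and $\theta\to1$.

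\section{Discussion}

The closest earlier statement is that of \cite{hui}, which concerns two quantities in static spherical systems. Result A proves it and extends it to the whole mass profile, to mixed and polarized states, and to arbitrary evolution with spherical density. It also identifies the case of equality. Result B shows that giving up symmetry can lower the bound on the half radius by less than $2.5\%$, and raise the bound on the density by less than a factor of two. We have not shown that the soliton constants themselves hold without symmetry, and this remains open.

Several of the tools are old. The relation between the density at the origin and the mean radial force is classical for $s$-states \cite{quigg}, and its time dependent form is the Morawetz identity \cite{lin}. Localized virial identities are standard for nonlinear Schr\"odinger equations \cite{ogawa,tao}. Mass coordinates have been used for the Fisher information in quantum diffusion \cite{matthes}, and bounds of the form $\Lambda\le\Lambda^{2/3}$ go back to the theory of sublinear positive operators \cite{kras}. What we add is the inequality (\ref{key}), which survives time averaging because it is written for the cube of $p$, and the comparison with the soliton that follows from it.

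Numerical reconstructions of dwarf galaxy halos from eigenmodes give $m>2.2\times10^{-21}$ eV \cite{zimm} and $m>2.4\times10^{-21}$ eV \cite{liu} at $95\%$ confidence. We have analyzed no data and claim no stronger observational limit. Our inequalities are exact conditions on any self consistent halo of the kind that these reconstructions seek.

Lastly, we have assumed a mean field description and no electromagnetic interaction. The latter is appropriate for a hidden Stueckelberg boson. For the visible photon it is a real restriction, since a plasma changes the longitudinal dispersion relation \cite{hook}. Nothing here establishes that the visible photon can be the dark matter.

\end{document}
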